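# Curvature and the spectrum of planar Dirac operators with critical δ-shell interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A critical δ-shell interaction on a smooth planar curve creates a point $z_*$ of essential spectrum in the gap of the Dirac operator. The fine spectrum near $z_*$ was known only for the line and the circle. For every closed curve, and every non-straight curve with straight ends, we show that eigenvalues accumulate at $z_*$ from both sides, with a Weyl law governed by the total absolute curvature. The point $z_*$ is not an eigenvalue for an open dense set of curves, but it is one for some smooth Jordan curves. We also find the exact rate at which the number of eigenvalues diverges as the coupling becomes critical. For these curves, this settles the three conjectures of Borrelli, Carimati and Fermi.

## 1. Introduction

Let $m>0$ and $D=-i\sigma\cdot\nabla+m\sigma_3$. Let $\Sigma\subset\mathbb R^2=\mathbb C$ be a simple $C^\infty$ curve with arclength parametrization $\gamma$, tangent $\gamma'=e^{i\vartheta}$ and curvature $\kappa=\vartheta'$. We consider two classes of curves:

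- *closed curves* of length $\ell$, oriented counterclockwise;
- *curves with straight ends*, for which $\gamma$ is defined on $\mathbb R$, $\kappa$ has compact support, and $\gamma'(+\infty)\ne-\gamma'(-\infty)$. Then $|\gamma(s)-\gamma(t)|\ge C^{-1}|s-t|$.

The normal $\nu=-i\gamma'$ points from the side $\Omega_+$ to the side $\Omega_-$. Put $\sigma_\nu=\sigma\cdot\nu$. For $\eta,\tau\in\mathbb R$, the operator $H=D+(\eta+\tau\sigma_3)\delta_\Sigma$ acts as $D$ in $\Omega_\pm$. Its domain consists of the $\psi=\psi_+\oplus\psi_-\in L^2$ with $D\psi_\pm\in L^2$ whose traces, which lie in $H^{-1/2}$, satisfy
$$-i\sigma_\nu(\psi_+-\psi_-)=\tfrac12(\eta+\tau\sigma_3)(\psi_++\psi_-).\tag{1}$$
The coupling is *critical* if $d:=\eta^2-\tau^2=4$.

### Previous results

In the critical case $H$ is self-adjoint and
$$\sigma_{\rm ess}(H)=(-\infty,-m]\cup\{z_*\}\cup[m,\infty),\qquad z_*=-m\tau/\eta .$$
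This is due to Behrndt, Holzmann, Ourmières-Bonafos and Pankrashkin [BHOP] for closed curves, and to Behrndt, Exner, Holzmann and Tušek [BEHT] for straight ends. For closed curves and $d\neq4$ the discrete spectrum is finite [BHOP]. The critical essential spectrum is also known in three dimensions [BP] and in bounded domains [BBHP]. The recent results on discrete spectrum in [BBM, HLV] concern non-critical couplings.

For the line, $z_*$ is an isolated eigenvalue of infinite multiplicity [BHT]. For the circle, Borrelli, Carimati and Fermi [BCF] showed by separation of variables that $z_*$ is a limit of eigenvalues but not an eigenvalue. They made three conjectures.

1. The same holds for a generic curve, closed or not.
2. For any closed curve, the number of discrete eigenvalues diverges as $d\to4$.
3. The accumulation law is governed by topological invariants of the curve. They suggest that geometry first affects the $k$-th eigenvalue at order $k^{-3}$.

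### New results

Eigenvalues are counted with multiplicity. Let $N_+(\varepsilon)$ and $N_-(\varepsilon)$ be the numbers of eigenvalues in $(z_*+\varepsilon,m)$ and in $(-m,z_*-\varepsilon)$.

**Theorem 1.** *Let $d=4$, and let $\Sigma$ be closed or have straight ends. Then*
$$\lim_{\varepsilon\downarrow0}\varepsilon N_\pm(\varepsilon)=\frac{m}{\pi\eta^2}\int_\Sigma|\kappa|\,ds .$$

So every nontrivial bend or local deformation of a line creates infinitely many bound states. For a closed curve, Fenchel's theorem shows that the limit is at least $2m/\eta^2$, with equality exactly when $\Sigma$ is convex. The spectrum therefore detects convexity, and Conjecture 3 is false in general.

**Theorem 2.** *Let $\Sigma$ be closed, and let $d\to4$, $d\ne4$, with $\eta,\tau$ bounded. Uniformly in intervals $I\subset(-m,m)$, the number of eigenvalues in $I$ is*
$$\frac{4\ell|\eta|}{\pi|d-4|}\,\big|\{z\in I:(d-4)(\eta z+\tau m)>0\}\big|+O(|d-4|^{-4/5}).$$
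*In particular Conjecture 2 holds, with*
$$\#\sigma_{\rm disc}(H)\sim\frac{4m\ell\,\big(|\eta|+\tau\operatorname{sgn}(d-4)\big)}{\pi|d-4|}.$$

The prediction behind Conjecture 3 is correct when the curvature is positive.

**Theorem 3.** *Let $d=4$ and let $\Sigma$ be closed with $\kappa>0$. Apart from finitely many, the discrete eigenvalues are simple and form a sequence $(z_k)_{|k|\ge k_0}$ with*
$$z_k=z_*-\frac{2m}{\eta^2}\Big(k+\frac{\eta+\tau}{2\eta}\Big)^{-1}+\frac{4m^3}{\pi\eta^4k^3}\int_\Sigma\frac{ds}{\kappa}+O(k^{-4}).$$

For a circle of radius $R$ the geometric term is $8m^3R^2/(\eta^4k^3)$. The expansion in [BCF] has 32 in place of 8. The difference comes from the ratio $I_{k+1}(t)K_{k+1}(t)/(I_k(t)K_k(t))$, whose $k^{-3}$ coefficient is $t^2-1$ rather than $4t^2-1$.

**Theorem 4.** *Fix $m,\eta,\tau$ with $d=4$.*

*(a) Let $\Sigma$ be closed and let all zeros of $\kappa$ be simple. Then $\ker(H-z_*)$ is finite-dimensional. For each $t_0>0$, the point $z_*$ is an eigenvalue for only finitely many of the dilated curves $t\Sigma$, $t\ge t_0$.*

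*(b) The point $z_*$ is not an eigenvalue for a $C^\infty$-open and dense set of closed curves. For each $M>0$, the same holds among curves with straight ends and $\operatorname{supp}\kappa\subset[-M,M]$.*

*(c) There is a smooth closed Jordan curve for which $z_*$ is an eigenvalue.*

Theorems 1 and 4 prove Conjecture 1 in both classes, and show that the word "generic" cannot be removed.

All four theorems rest on an exact reduction of the $2\times2$ boundary system to one explicit scalar integral operator that is monotone in the energy. We use the standard pseudodifferential calculus, including its version with a parameter [Sh]. Throughout, $P=-i\partial_s$.

## 2. Reduction to a scalar operator

The map $\psi\mapsto\sigma_1\bar\psi$ carries $H_{\eta,\tau}$ to $-H_{-\eta,\tau}$, and all our statements respect this symmetry. So we assume $\eta>|\tau|$. For $|z|<m$ put
$$a=\tfrac{\eta-\tau}2,\quad b=\tfrac{\eta+\tau}2,\quad c=\sqrt{ab},\quad \delta=1-c^2=\tfrac{4-d}4,\quad \mu=\sqrt{m^2-z^2}.$$

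The fundamental solution of $D-z$ is
$$\frac1{2\pi}\Big(K_0(\mu|x|)(z+m\sigma_3)+i\mu K_1(\mu|x|)\frac{\sigma\cdot x}{|x|}\Big).$$
Let $\Phi_z\phi=(D-z)^{-1}(\phi\,\delta_\Sigma)$ be the layer potential, and let $\mathcal C_z$ be the principal value operator on $\Sigma$ with the same kernel. We use three standard facts; see [BHOP, BEHT].

- $\Phi_z$ is an isomorphism from $H^{-1/2}(\Sigma;\mathbb C^2)$ onto the space of $L^2$ solutions of $(D-z)\psi=0$ in $\mathbb R^2\setminus\Sigma$.
- The traces of $\Phi_z\phi$ from $\Omega_\pm$ are $\mp\frac i2\sigma_\nu\phi+\mathcal C_z\phi$.
- $\partial_z\mathcal C_z=\Phi_z^*\Phi_z$, by the resolvent identity.

Define
$$w=e^{-i\vartheta/2}\begin{pmatrix}\sqrt b\\ \sqrt a\,\nu\end{pmatrix},\qquad A(z)=2\,w^*\mathcal C_z\,w .$$
On a closed curve $w(s+\ell)=-w(s)$. There $A(z)$ acts on *antiperiodic* scalar functions, and our Sobolev spaces consist of such functions. By the first and third facts, locally uniformly in $z$,
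$$\langle A'(z)f,f\rangle=2\|\Phi_z(wf)\|^2\ge C^{-1}\|f\|_{H^{-1/2}}^2.\tag{2}$$

**Proposition 5.** *For $|z|<m$, the space $\ker(H-z)$ is isomorphic to the kernel of $\delta+A(z)$ in $H^{-1/2}$.*

*Proof.* The matrix $\sigma_\nu\operatorname{diag}(b,a)$ has eigenvectors $\mathbf e_{1,2}=e^{-i\vartheta/2}(\sqrt a,\pm\sqrt b\,\nu)^T$ with eigenvalues $\pm c$. They satisfy $\sigma_\nu\mathbf e_1=w$, $w^*\mathbf e_1=2c$ and $w^*\mathbf e_2=0$. Write the traces as $\psi_\pm=x_\pm\mathbf e_1+y_\pm\mathbf e_2$. Then (1) says
$$x_+=ux_-,\qquad y_+=\bar uy_-,\qquad\text{where } u=\frac{1+ic}{1-ic}.$$
Multiply $\psi_+$ by the constant $u$. This preserves the differential equation and turns the conditions into $x_+=u^2x_-$ and $y_+=y_-$.

Write the new function as $\Phi_z\phi$, so that $\phi=i\sigma_\nu(\psi_+-\psi_-)$. The second condition says that $\phi=wf$, where $f=i(x_+-x_-)$. In that case $A(z)f=w^*(\psi_++\psi_-)=2c(x_++x_-)$. The first condition is equivalent to $\delta(x_+-x_-)=2ic(x_++x_-)$, that is, to $(\delta+A(z))f=0$. ∎

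Piecewise constant gauge changes were used in [M, CLMT] to remove a magnetic coupling. Here we use one to make the interaction have rank one.

For $s,t$ on the curve put
$$\Delta=\gamma(s)-\gamma(t),\quad r=|\Delta|,\quad\beta=\tfrac12(\vartheta(s)-\vartheta(t)),\quad\rho=\operatorname{Im}\big(\Delta\,e^{-i(\vartheta(s)+\vartheta(t))/2}\big).$$
Direct multiplication gives
$$w(s)^*(z+m\sigma_3)w(t)=b(m+z)e^{i\beta}-a(m-z)e^{-i\beta},\qquad w(s)^*(\sigma\cdot\Delta)w(t)=-2c\rho .$$
Therefore
$$A(z)=(\eta z+\tau m)U_0+(\eta m+\tau z)U_1+c\mu U_2,\tag{3}$$
where $U_0,U_1,U_2$ have the kernels
$$\frac1\pi K_0(\mu r)\cos\beta,\qquad\frac i\pi K_0(\mu r)\sin\beta,\qquad-\frac{2i}\pi K_1(\mu r)\frac\rho r .$$
If $d=4$, then $c=1$, $\delta=0$ and
$$A(z_*)=\mu_*L_{\mu_*},\qquad\text{where }\ \mu_*=2m/\eta,\quad L_\mu=2U_1+U_2.\tag{4}$$
The null space of $L_\mu$ for $t\Sigma$ is isomorphic to that of $L_{t\mu}$ for $\Sigma$.

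## 3. Symbols and counting

Let $\omega=(\xi^2+\mu^2)^{1/2}$. We allow complex $\mu$ with $|\arg\mu|<\pi/8$ and $|\mu|\ge\mu_0$, where $\mu_0>0$ is arbitrary. Write $p\in S^k$ if $|\partial_x^i\partial_\xi^jp|\le C_{ij}(|\xi|+|\mu|)^{k-j}$ for all $i,j$. For fixed $\mu$, we write $\Psi^k$ for the operators of order $k$.

**Lemma 6.** *The $U_j$ are classical pseudodifferential operators with Weyl symbols*
$$U_0:\ \frac1\omega+S^{-3},\qquad U_1:\ \frac{\kappa\xi}{2\omega^3}+S^{-4},\qquad U_2:\ \mu\Big(\frac{\kappa'\xi}{2\omega^5}+S^{-6}\Big).$$
*For $n\ge1$, locally uniformly in $\mu$, we have $\partial_\mu^nU_0\in\Psi^{-3}$ and $\partial_\mu^nU_1,\partial_\mu^nU_2\in\Psi^{-4}$.*

*Proof.* Put $x=(s+t)/2$ and $y=s-t$. The functions $r/|y|$, $\cos\beta$, $y^{-1}\sin\beta$ and $y^{-3}\rho$ are smooth and even in $y$. At $y=0$ they equal $1$, $1$, $\kappa(x)/2$ and $-\kappa'(x)/12$. For the last one, expand
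$$\rho=\int_t^s\sin\big(\vartheta(v)-\tfrac12\vartheta(s)-\tfrac12\vartheta(t)\big)\,dv .$$

The Fourier transforms in $y$ of $\pi^{-1}K_0(\mu|y|)$, $\pi^{-1}yK_0(\mu|y|)$ and $\pi^{-1}y^3K_1(\mu|y|)/|y|$ are $\omega^{-1}$, $-i\xi\omega^{-3}$ and $-3i\mu\xi\omega^{-5}$. Apply Fourier inversion with $\mu$ replaced by $\mu r/|y|$, and put $\tilde\omega=(\xi^2+\mu^2r^2/y^2)^{1/2}$. The three kernels then equal $\frac1{2\pi}\int e^{iy\xi}\mathfrak a_j(x,y,\xi)\,d\xi$, where
$$\mathfrak a_0=\frac{\cos\beta}{\tilde\omega},\qquad\mathfrak a_1=\frac{\sin\beta}y\,\frac\xi{\tilde\omega^3},\qquad\mathfrak a_2=-\frac{6\rho}{y^3}\,\frac{\mu\xi}{\tilde\omega^5}.\tag{5}$$

For straight ends these amplitudes satisfy symbol estimates uniformly in $(x,y)\in\mathbb R^2$. For a closed curve, lift to $\mathbb R$ and insert an even cutoff $\chi(y)\in C_c^\infty(-\ell,\ell)$ with $\sum_n\chi(y+n\ell)=1$. This does not change the action on antiperiodic functions, and $\chi=1$ near $0$.

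The Weyl symbol has the expansion $\sum_n\frac1{n!}(i\partial_y\partial_\xi)^n\mathfrak a_j|_{y=0}$. The term $n=1$ vanishes by evenness, which gives the stated symbols. The last claim follows by differentiating (5). ∎

For straight ends, the kernels of $U_0-\omega(P)^{-1}$, $U_1$ and $U_2$ vanish when $s$ and $t$ lie on the same end. They decay exponentially in $|s-t|$, with all derivatives. So each of these operators is a compactly supported pseudodifferential operator plus an operator with Schwartz kernel. This property is preserved by $\partial_\mu$ and by composition with powers of $\omega(P)$.

For a closed curve we also use the operator $A^0(z)$ obtained from (3) by dropping $U_2$ and replacing $K_0(\mu r)$ by $-\log r$. For large $|\xi|$ this amounts to setting $\mu=0$ in (5). Explicitly,
$$A^0(z)=b(m+z)\,e^{i\vartheta/2}Se^{-i\vartheta/2}-a(m-z)\,e^{-i\vartheta/2}Se^{i\vartheta/2}.\tag{6}$$
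Here $S$ has kernel $-\pi^{-1}\log r$, acts on periodic functions, and equals $|P|^{-1}$ modulo smoothing operators.

Let $n(T)$ be the number of negative eigenvalues of $T$. Let $n_\pm(\lambda,K)$ be the number of eigenvalues of $\pm K$ that exceed $\lambda$.

**Lemma 7.** *Let $T(z)$ be a norm-continuous family of bounded self-adjoint operators with $\inf\sigma_{\rm ess}(T(z))>0$. Suppose $\langle T(z)f,f\rangle$ is strictly increasing for each $f\ne0$. Then*
$$n(T(z_1))-n(T(z_2))=\sum_{z_1<z\le z_2}\dim\ker T(z).$$

*Proof.* The min–max values $\lambda_k(z)$ are continuous and nondecreasing. If $\lambda_k(z)\le0$, testing on the first $k$ eigenvectors gives $\lambda_k(z')<\lambda_k(z)$ for $z'<z$. So each $\lambda_k$ has at most one zero. Both sides count the $k$ with $\lambda_k(z_1)<0\le\lambda_k(z_2)$. ∎

## 4. Proof of Theorem 1

We use the theorem of Birman and Solomyak [BS], as Miyanishi and Rozenblum [MR] did for the Neumann–Poincaré operator. Let $K$ be a self-adjoint classical operator of order $-1$, on a circle or compactly supported on $\mathbb R$, with principal symbol $k$. Then
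$$\lim_{\lambda\downarrow0}\lambda\,n_\pm(\lambda,K)=\frac1{2\pi}\big|\{(x,\xi):\pm k(x,\xi)>1\}\big|.$$
No ellipticity is required. Adding an operator with Schwartz kernel does not change the limit.

Put $\Lambda=(P^2+\mu_*^2)^{1/4}$ and $\mathbf A(z)=\Lambda A(z)\Lambda$. This is a smooth family of bounded operators on $L^2$. By Section 3, $K=\mathbf A(z_*)$ is compact with principal symbol $\mu_*\kappa/\xi$. Hence
$$\lambda\,n_\pm(\lambda,K)\to\frac{\mu_*}{2\pi}\int|\kappa|\,ds.\tag{7}$$

By (2), Lemma 7 applies to $\mathbf A$ on $(z_*,m)$. The function $n(\mathbf A(z))$ is finite and nonincreasing there, so it is constant near $m$. With Proposition 5 this gives
$$N_+(\varepsilon)=n(\mathbf A(z_*+\varepsilon))-\text{const}.\tag{8}$$

Again by Section 3, $\mathbf A(z_*+\varepsilon)=K+\varepsilon(\eta+K')+O(\varepsilon^2)$ with $K'$ compact. Given $\theta>0$, split $K'$ into an operator of finite rank $n_\theta$ and one of norm less than $\theta$. For small $\varepsilon$,
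$$n_-((\eta+2\theta)\varepsilon,K)-n_\theta\le n(\mathbf A(z_*+\varepsilon))\le n_-((\eta-2\theta)\varepsilon,K)+n_\theta .$$
Let $\varepsilon\to0$ and then $\theta\to0$. By (7) and (8),
$$\varepsilon N_+(\varepsilon)\to\frac{\mu_*}{2\pi\eta}\int|\kappa|\,ds=\frac m{\pi\eta^2}\int|\kappa|\,ds .$$
For $N_-$, use the family $-\mathbf A(z_*-\varepsilon)$ in the same way. ∎

## 5. Proof of Theorem 2

We first show that
$$A(z)=(\eta z+\tau m)|P|^{-1}+F(z)+B(z),\tag{9}$$
where $\operatorname{rank}F(z)\le2$ and $PB(z)$ is Hilbert–Schmidt, with norm bounded uniformly in $z\in(-m,m)$.

The functions $K_0(t)+\log t$ and $tK_1(t)$ are Lipschitz on bounded intervals, and $\rho/r^2$ is smooth. So $A(z)-A^0(z)$ has a uniformly Lipschitz kernel, apart from the term
$$-\pi^{-1}\log\mu\,\big(b(m+z)e^{i\beta}-a(m-z)e^{-i\beta}\big),$$
which has rank at most two. By (6), $A^0(z)-(\eta z+\tau m)|P|^{-1}$ is bounded in $\Psi^{-2}$. This proves (9).

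The singular values of $B=P^{-1}(PB)$ are therefore $O(n^{-3/2})$. Only $O(|\delta|^{-4/5})$ of them exceed $|\delta|^{6/5}$. The eigenvalues of $P$ are $2\pi j/\ell$ with $j\in\mathbb Z+\frac12$. Weyl's inequalities now give, uniformly in $z$,
$$n_\pm(|\delta|,A(z))=\frac{\ell}{\pi|\delta|}(\eta z+\tau m)_\pm+O(|\delta|^{-4/5}).$$

Since $\delta\ne0$ and $A(z)$ has order $-1$, the kernel of $\delta+A(z)$ in $H^{-1/2}$ lies in $L^2$. Apply Lemma 7 on $L^2$, to $\delta+A(z)$ if $\delta>0$ and to $-\delta-A(-z)$ if $\delta<0$. The number of eigenvalues in an interval is then the variation across it of $n_-(\delta,A(z))$ or of $n_+(|\delta|,A(z))$, respectively. As $\delta=(4-d)/4$, this is the stated formula. The uniformity in $z$ covers intervals of every type, including $(-m,m)$. ∎

## 6. Proof of Theorem 3

Here $\mu=\mu_*$, $A_*=A(z_*)$ and $G=A'(z_*)$. For $j\in\mathbb Z+\frac12$ put
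$$\varepsilon_j=-\frac{\mu}{\eta j+\tau/2}.$$

**Step 1: a linear problem.** By (2) and Lemma 6, $G$ is positive and elliptic of order $-1$. So $G^{-1/2}$ is a classical operator of order $\frac12$, and $T=-G^{-1/2}A_*G^{-1/2}$ is elliptic of order $-1$. Let $\Pi$ be the projection onto its finite-dimensional kernel. Lemma 6 gives $A''(z)\in\Psi^{-3}$, so
$$G^{-1/2}A(z_*+\varepsilon)G^{-1/2}=\varepsilon-T+\varepsilon^2B_\varepsilon$$
with $B_\varepsilon$ bounded in $\Psi^{-2}$. By ellipticity, $\pm B_\varepsilon\le C(T^2+\Pi)$. For small $\varepsilon>0$ the min–max principle therefore gives
$$n_+(\varepsilon+C'\varepsilon^4,T)\le n(\mathbf A(z_*+\varepsilon))\le n_+(\varepsilon-C'\varepsilon^4,T).$$
The same argument applies below $z_*$. By (8), up to finitely many terms on each side, the discrete eigenvalues of $H$ are $z_*+t+O(t^4)$, where $t$ runs through the nonzero eigenvalues of $T$.

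**Step 2: separation of the eigenvalues of $T$.** Modulo terms two orders lower, the Weyl symbols of $A_*$ and $G$ are $\mu\kappa\xi|\xi|^{-3}$ and $\eta|\xi|^{-1}+\frac\tau2\kappa\xi|\xi|^{-3}$. To that accuracy, Weyl symbols of inverses and of symmetric products $QQ'Q$ are computed pointwise. So $T$ has symbol $-\mu\kappa/(\eta\xi+\tau\kappa/2)$, and
$$-\frac\mu\eta(T+\Pi)^{-1}=M_0+\frac\tau{2\eta}+V,\qquad M_0=\kappa^{-1/2}P\kappa^{-1/2},\quad V\in\Psi^{-1}.$$
The operator $M_0$ has simple eigenvalues $j\in\mathbb Z+\frac12$, with the complete system of eigenfunctions $\sqrt\kappa\,e^{ij\vartheta}$. Since $V$ is compact, $\|V(M_0-\zeta)^{-1}\|\to0$ as $\zeta\to\infty$ with $\operatorname{dist}(\zeta,\mathbb Z+\frac12)$ bounded below. Compare Riesz projections. It follows that, apart from finitely many, the eigenvalues of $T$ are simple and form a sequence $t_j=\varepsilon_j+o(j^{-2})$. Their spacing is of order $j^{-2}$.

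**Step 3: a trial function.** Let $f_j=\kappa e^{ij\vartheta}$. For an integer $k$ we have $\kappa e^{ik\vartheta}=k^{-1}Pe^{ik\vartheta}$. Since $\vartheta'>0$, non-stationary phase gives $S(\kappa e^{ik\vartheta})=|k|^{-1}e^{ik\vartheta}+O(|k|^{-\infty})$. By (6),
$$A^0(z)f_j=\Big(\frac{b(m+z)}{|j-\frac12|}-\frac{a(m-z)}{|j+\frac12|}\Big)e^{ij\vartheta}+O(|j|^{-\infty}).$$
The bracket vanishes exactly at $z=z_*+\varepsilon_j$.

By (5), the contributions of $U_0$, $U_1$ and $U_2$ to $A-A^0$ have principal symbols
$$-\frac{\mu^2}{2|\xi|^3},\qquad-\frac{3\mu^2\kappa\xi}{4|\xi|^5},\qquad\frac{\mu\kappa'\xi}{2|\xi|^5}.$$
At $z=z_*+\varepsilon_j$ their coefficients in (3) are, to leading order, $-\mu/j$, $2\mu$ and $\mu$. Evaluate the symbols at $\xi=j\kappa$ and use $A''\in\Psi^{-3}$. This gives
$$(A_*+\varepsilon_jG)f_j=\frac1{j|j|^3}\Big(-\frac{\mu^3}{\kappa^3}+\frac{\mu^2\kappa'}{2\kappa^4}+O_{C^\infty}(|j|^{-1})\Big)f_j .$$
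Also $\langle Gf_j,f_j\rangle=2\pi\eta/|j|+O(j^{-2})$.

Let $u_j$ be the unit vector along $G^{1/2}f_j$. Since $\int\kappa'\kappa^{-2}ds=0$, we obtain
$$\|(T-\varepsilon_j)u_j\|=O(|j|^{-3}),\qquad\langle Tu_j,u_j\rangle=\varepsilon_j+\frac{\mu^3}{2\pi\eta j^3}\int\frac{ds}\kappa+O(j^{-4}).$$
The first estimate and Step 2 give $t_j-\varepsilon_j=O(|j|^{-3})$. The spectral theorem and the spacing then give
$$|\langle(T-t_j)u_j,u_j\rangle|\le Cj^2\|(T-t_j)u_j\|^2=O(j^{-4}).$$
Put $j=k+\frac12$ and $\mu=2m/\eta$, and apply Step 1. ∎

## 7. Proof of Theorem 4(a) and (b)

### Closed curves

Assume that all zeros of $\kappa$ are simple. The operator $L_\mu$ is not elliptic at these zeros, but it has a simple normal form. Let $E(\xi)=(\mu-i\xi)(\mu+i\xi)^{1/2}$ and $\check E(\xi)=E(-\xi)$. Then
$$E\check E=\omega^3,\qquad\frac1{2i}(E'\check E-E\check E')=-\frac{\mu\omega}2 .$$
By Lemma 6, $L_\mu$ has symbol $p=\kappa\xi\omega^{-3}+\frac12\mu\kappa'\xi\omega^{-5}+S^{-4}$. So $E(P)L_\mu\check E(P)$ has symbol
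$$\omega^3p-\tfrac12\mu\omega\,\partial_xp+S^{-1}=\kappa\xi+S^{-1}.$$
In other words,
$$E(P)L_\mu\check E(P)=X+B_\mu,\qquad X=-i\big(\kappa\partial_s+\tfrac12\kappa'\big),\tag{10}$$
where $B_\mu$ has symbol in $S^{-1}$. On $H^1$, the operator $B_\mu$ is compact, holomorphic in $|\arg\mu|<\pi/8$, and of norm $O(|\mu|^{-1})$ as $\mu\to\infty$. The kernel of $L_\mu$ in $H^{-1/2}$ is isomorphic to the kernel of $X+B_\mu$ in $H^1$.

**Lemma 8.** *If $g$ is antiperiodic and $g,Xg\in H^1$, then $\|g\|_{H^1}\le C\|Xg\|_{H^1}$.*

*Proof.* Put $h=iXg$ and $v=g'$. Then
$$\kappa v=h-\tfrac12\kappa'g,\qquad\kappa v'+\tfrac32\kappa'v=h'-\tfrac12\kappa''g .$$
Multiply the second equation by $\kappa'\bar v$ and integrate by parts, which is justified by Friedrichs' mollifier lemma. This gives
$$\int\big(\kappa'^2-\tfrac12\kappa\kappa''\big)|v|^2=\operatorname{Re}\int\kappa'\bar v\,\big(h'-\tfrac12\kappa''g\big).$$
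The first equation bounds $\|\kappa v\|$. Hence $\int(\kappa^2+\kappa'^2)|v|^2\le C\|v\|(\|h\|_{H^1}+\|g\|)$. Since $\kappa^2+\kappa'^2>0$,
$$\|g\|_{H^1}\le C\big(\|Xg\|_{H^1}+\|g\|_{L^2}\big).\tag{11}$$
The constant is uniform on a $C^2$ neighbourhood of $\kappa$.

By compactness of $H^1\subset L^2$, it remains to show that $X$ is injective. If $Xg=0$, then $\kappa g^2$ is constant. If $\kappa$ has a zero, this forces $g=0$. Otherwise $\sqrt\kappa\,g$ is constant and antiperiodic, so again $g=0$. ∎

By Lemma 8, $X$ has a bounded left inverse $Y$ on $H^1$. The kernel of $X+B_\mu$ is contained in that of $1+YB_\mu$, which is finite-dimensional. The operator $1+YB_\mu$ is invertible for large $\mu$. By the analytic Fredholm theorem, it is invertible for all but finitely many real $\mu\ge\mu_0$. Scaling proves (a).

Curves whose curvature has only simple zeros form an open set, which is dense by Thom's transversality theorem. By (a), each has arbitrarily small dilations for which $z_*$ is not an eigenvalue. It remains to show that this last property is open among such curves.

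Suppose that $\Sigma_n\to\Sigma$, that $\kappa$ has only simple zeros, and that $z_*$ is an eigenvalue for every $\Sigma_n$. Rescale $\Sigma_n$ to length $\ell$, so that the corresponding parameters $\mu_n$ tend to $\mu_*$. Choose $g_n$ with $(X_n+B_n)g_n=0$ and $\|g_n\|_{L^2}=1$. The operators $B_n:L^2\to H^1$ are uniformly bounded, so (11) bounds $g_n$ in $H^1$. A subsequence converges in $L^2$ to a nonzero $g\in H^1$ with $(X+B_{\mu_*})g=0$. So $z_*$ is an eigenvalue for $\Sigma$. This proves (b) for closed curves.

### Curves with straight ends

Here we use a reflection argument.

**Lemma 9.** *Suppose that, in some Cartesian coordinates, $\Sigma$ meets an open rectangle $Q=I\times(-l,l)$ exactly in the graph of a smooth function $h:I\to(-l,l)$. Assume that $h$ vanishes on a subinterval. Assume also that $h$ has zeros $x_0<x_1$ with $h''(x_0)h''(x_1)\ne0$, and that $h\ne0$ between them. Then $z_*$ is not an eigenvalue.*

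*Proof.* Condition (1) is covariant under rigid motions and under relabelling the two sides. So we may assume that $h>0$ on $(x_0,x_1)$ and that $\Omega_+$ lies above the graph. Let $H\psi=z_*\psi$ and put $\Psi=\operatorname{diag}(\sqrt b,\sqrt a)\psi$. Since $ab=1$ and $a(m-z_*)=b(m+z_*)=\mu_*$,
$$(-i\sigma\cdot\nabla+\mu_*\sigma_3)\Psi_\pm=0,\qquad\Psi_+=i\sigma_\nu\Psi_-\ \text{ on }\Sigma .$$

The function $\Theta(x,y)=-i\sigma_2\Psi_-(x,-y)$ solves the same equation in $Q\cap\{y>-h\}$. On the flat segment it has the same trace as $\Psi_+$. Extended by zero across the segment, $\Theta-\Psi_+$ is a solution and hence real analytic. So $\Theta=\Psi_+$ on the connected set $Q\cap\{y>|h|\}$. The transmission condition becomes
$$\Theta(x,h(x))=e^{-i\vartheta\sigma_3}\Theta(x,-h(x)),\qquad x_0<x<x_1,\quad\vartheta=\arctan h'(x).\tag{12}$$

We check that $\Theta$ is smooth on the closure of the lens $\mathcal O=\{x_0<x<x_1,\ |y|<h(x)\}$. The density $f$ of Proposition 5 is a constant multiple of the $\mathbf e_1$-component of the trace of $\psi_+$. It is smooth over $(x_0,x_1)$, because $\Psi_+=\Theta$ extends analytically across that arc. It is smooth near $x_0$ and $x_1$, because $\kappa\ne0$ there and so $A(z_*)$ is elliptic there. A layer potential is smooth up to the curve wherever its density is smooth. This proves the claim.

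Write $\Theta=(U,V)$ and $\zeta=x+iy$. The equation gives $\partial_{\bar\zeta}(U\bar V)=\frac i2\mu_*|\Theta|^2$. By Stokes' theorem,
$$\oint_{\partial\mathcal O}U\bar V\,d\zeta=-\mu_*\int_{\mathcal O}|\Theta|^2 .$$
In the direction of increasing $x$, we have $d\zeta=e^{i\vartheta}ds$ on the upper arc and $d\zeta=e^{-i\vartheta}ds$ on the lower arc. By (12), the two contributions cancel. So $\Theta=0$ in $\mathcal O$, and $\Psi_-=0$ by analyticity. Then $f=0$ and $\psi=0$. ∎

Among curves with $\operatorname{supp}\kappa\subset[-M,M]$, consider those that satisfy Lemma 9 in the following way. The $x$-axis contains the right end, the graph contains $\gamma([M,M+1])$, and $x_0,x_1$ are simple zeros of $h$. This set is open, since these conditions persist under small perturbations after $Q$ is shrunk slightly.

It is also dense. As $\kappa$ vanishes to infinite order at $M$, cutting it off near $M$ is an arbitrarily small $C^\infty$ perturbation. The new curve is straight on some $[M-\epsilon,\infty)$. Inside $\gamma((M-\epsilon,M))$, insert the graph of a small multiple of $\chi(x)(x-x_0)(x_1-x)$, where $\chi$ is a cutoff equal to $1$ near $[x_0,x_1]$. This completes the proof of (b). ∎

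## 8. Proof of Theorem 4(c)

By scaling, it suffices to find one smooth Jordan curve and one $\mu>0$ with $\ker L_\mu\ne0$. We start from explicit null vectors at $\mu=0$ and then deform the curve. A single scalar obstruction appears, and we show that it changes sign.

In this section $\gamma$ is any regular, counterclockwise, $2\pi$-periodic parametrization, and $\varsigma=\sqrt{\gamma'}$, which is antiperiodic. After densities are multiplied by $|\gamma'|^{1/2}$, the operator $\frac{\mu}{2i}L_\mu$ becomes the operator $N_\mu[\gamma]$ with the real antisymmetric kernel
$$\frac1\pi\Big(\mu rK_1(\mu r)\operatorname{Im}\frac{\varsigma(s)\varsigma(t)}\Delta+\mu K_0(\mu r)\operatorname{Im}\big(\varsigma(s)\overline{\varsigma(t)}\big)\Big).$$
Its limit $N_0$ is a form of the Kerzman–Stein operator [KS]. The Cauchy operator $\mathcal K[\gamma]$, with kernel $\mathrm{p.v.}\,\varsigma(s)\varsigma(t)/(\pi\Delta)$, equals $J+iN_0$ with $J$ real and antisymmetric.

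Plemelj's formulas give the following facts.

- For any smooth $\varphi$, the function $(\varphi+i\mathcal K\varphi)/\varsigma$ extends holomorphically to $\Omega_+$.
- If $\varphi/\varsigma$ extends holomorphically to $\Omega_+$, then $\mathcal K\varphi=-i\varphi$.
- If $\varphi/\varsigma$ extends holomorphically to $\Omega_-$ and vanishes at infinity, then $\mathcal K\varphi=i\varphi$.

### Step 1: null vectors on lemniscates

The use of lemniscates is suggested by the matching problem for the double layer potential [EKS]. Let
$$q(\zeta)=\zeta^2-1,\qquad p(\zeta)=\tfrac18(3\zeta^5-10\zeta^3+15\zeta),\qquad\text{so that }\ p'=\tfrac{15}8q^2 .$$
The critical values of $p$ are $p(\pm1)=\pm1$. So there is a conformal map $F$ of $\{|\zeta|>1\}$ onto $\{|p|>1\}$ with $p(F(\zeta))=\zeta^5$ and $F((1,\infty))=(1,\infty)$. For $R>1$, $\gamma_R(s)=F(Re^{is})$ is an analytic Jordan curve.

Differentiating $p(\gamma_R)=R^5e^{5is}$ shows that $q(\gamma_R)\varsigma$ is a constant multiple of $e^{5is/2}$. Let $j=5(n+\frac12)$ with $n\in\mathbb N$. Then $e^{ijs}/\varsigma$ and $e^{-ijs}/\varsigma$ are constant multiples of the boundary values of $qp^n$ and $qp^{-n-1}$. The first function is entire. The second is holomorphic in $\Omega_-$ and is $O(\zeta^{-2})$ at infinity.

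Hence, with $\alpha=\cos js$ and $\alpha_1=\sin js$, we have for every $R>1$
$$N_0\alpha=N_0\alpha_1=0,\qquad J\alpha=\alpha_1,\qquad J\alpha_1=-\alpha,\qquad\int\varsigma e^{\pm ijs}ds=0.\tag{13}$$

### Step 2: the obstruction changes sign

Define
$$W(R)=-\frac1\pi\iint\alpha_1(s)\log r\,\operatorname{Im}\big(\varsigma(s)\overline{\varsigma(t)}\big)\alpha(t)\,ds\,dt .$$
This is real analytic in $R$. By (13), the constant in the expansion of $K_0(\mu r)$ for small $\mu$ does not contribute, and
$$\langle\alpha_1,N_\mu[\gamma_R]\alpha\rangle=\mu W(R)+O(\mu^2|\log\mu|).\tag{14}$$

Let $S$ again have kernel $-\pi^{-1}\log r$, so that $S=|P|^{-1}$ modulo smoothing operators. Expanding the sine and cosine gives, for fixed $R$ and $j\to\infty$,
$$4W(R)=\langle S\varsigma e^{-ijs},\varsigma e^{-ijs}\rangle-\langle S\varsigma e^{ijs},\varsigma e^{ijs}\rangle=2j^{-2}\langle P\varsigma,\varsigma\rangle+O(j^{-3}).$$
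Write $\sqrt{F'(\zeta)}=\sum_{k\ge0}f_k\zeta^{-k}$. Then
$$\langle P\varsigma,\varsigma\rangle=2\pi R\sum_{k\ge0}\big(\tfrac12-k\big)|f_k|^2R^{-2k}.$$
This is positive for large $R$.

Since $p-1$ has a triple zero at $1$, the function $\sqrt{F'(\zeta)}$ grows like $(\zeta-1)^{-1/3}$ as $\zeta\downarrow1$. If $\sum k|f_k|^2$ were finite, the Cauchy–Schwarz inequality would bound it by $C|\log(\zeta-1)|^{1/2}$. So that sum diverges, and $\langle P\varsigma,\varsigma\rangle<0$ for $R$ near $1$.

Fix $j$ so large that $W$ takes both signs. By analyticity, there is $R_0>1$ such that $W$ takes both signs in every neighbourhood of $R_0$.

### Step 3: dependence on the curve

Let $\mathcal X$ be the space of real periodic $C^{1,1/2}$ functions, and $\mathcal Y$ the space of real antiperiodic $C^{0,1/2}$ functions. For $\gamma$ near $\gamma_{R_0}$ in $C^{1,1/2}$, the map $(\gamma,\varphi)\mapsto N_\mu[\gamma]\varphi\in\mathcal Y$ is smooth. Moreover $N_\mu-N_0$ and its derivatives are $O(\mu|\log\mu|)$.

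To see this, replace $\bar\gamma$ by an independent function $\tilde\gamma$ near $\bar\gamma_{R_0}$, and $r$ by $(\Delta\tilde\Delta)^{1/2}$. The value of $N_\mu\varphi$ at each point is then holomorphic in $(\gamma,\tilde\gamma,\varphi)$. By Cauchy's estimates, it suffices to prove uniform bounds on $\mathcal Y$.

For $N_0=\frac1{2i}(\mathcal K[\gamma]-\mathcal K[\tilde\gamma])$ this is the Plemelj–Privalov theorem. The kernel of $N_\mu-N_0$ is a sum of terms $\varsigma_1(s)k(s,t)\varsigma_2(t)$, where $\varsigma_1,\varsigma_2\in\{\varsigma,\tilde\varsigma\}$ and
$$|k|\le C\mu\big(|\log\mu|+\big|\log|r|\big|\big),\qquad|\partial_sk|\le C\mu/|r| .$$
Such a kernel $k$ maps $L^\infty$ to $C^{0,1/2}$ with norm $O(\mu|\log\mu|)$.

### Step 4: the linearization

For a function $h$, put $\mathcal L_h=h\partial_s+\frac12h'$. Differentiating the kernel shows that the derivative of $\mathcal K$ in the direction $h\gamma'$ is $[\mathcal L_h,\mathcal K]$, for real or complex $h$. So for $h\in\mathcal X$, the derivative of $N_0[\gamma_R+ih\gamma_R']\alpha$ at $h=0$ is
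$$\mathcal Th=[\mathcal L_h,J]\alpha=\mathcal L_h\alpha_1-J\mathcal L_h\alpha .$$
The operator $J$ has principal symbol $-i\operatorname{sgn}\xi$. So $\mathcal T$ has principal symbol $\frac{i\xi}2(\sin js+i\operatorname{sgn}\xi\cos js)$ and is elliptic. Thus $\mathcal T:\mathcal X\to\mathcal Y$ is Fredholm, with smooth kernel and cokernel.

*Claim. As $h$ ranges over $\mathcal X$ and $v$ over the smooth functions in $\mathcal Y$, the functions $\mathcal Th+N_0v$ fill exactly $\{\alpha,\alpha_1\}^\perp$.*

This range contains that of $\mathcal T$. So it is closed, and its annihilator consists of smooth real functions $\phi$. Write $[f,g]=fg'-f'g$ for the Wronskian. Since $\langle f,\mathcal L_hg\rangle=\frac12\int h[f,g]$, a function $\phi$ lies in the annihilator exactly when
$$N_0\phi=0\qquad\text{and}\qquad\operatorname{Im}\,[\phi+iJ\phi,\ \alpha+i\alpha_1]=0 .$$
By (13), both $\alpha$ and $\alpha_1$ satisfy these conditions.

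Conversely, let $\phi$ satisfy them. The first condition gives $\phi+iJ\phi=\varsigma\,g(\gamma_R)$ with $g$ holomorphic in $\Omega_+$. Likewise $\alpha+i\alpha_1=\varsigma\,g_0(\gamma_R)$. The second condition says that the holomorphic quadratic differential $(gg_0'-g'g_0)\,d\zeta^2$ is real along the boundary.

Pull this differential back to the unit disc by a Riemann map, obtaining $Z(\zeta)\,d\zeta^2$. Then $\zeta^2Z(\zeta)$ is holomorphic, real on the circle and zero at the origin. So $Z=0$, and $g$ is a constant multiple of $g_0$. Thus $\phi\in\operatorname{span}(\alpha,\alpha_1)$, which proves the claim.

### Step 5: solving the equation

At $R=R_0$, a finite-dimensional space $\mathcal V$ of smooth functions $v$ suffices in the claim. For $x=(h,v,c_0,c_1)\in\mathcal X\times\mathcal V\times\mathbb R^2$, consider
$$N_\mu[\gamma_R+ih\gamma_R'](\alpha+v)=c_0\alpha+c_1\alpha_1.\tag{15}$$
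For $\mu=0$ and any $R$, it is solved by $x=0$. At $(x,R,\mu)=(0,R_0,0)$, the linearization in $x$ is onto and has finite-dimensional kernel. Restrict $x$ to a closed complement of this kernel.

By Step 3, the implicit function theorem gives a solution $x(R,\mu)$ for $R$ near $R_0$ and small $\mu$. It is continuous in $R$, and $\|x\|=O(\mu|\log\mu|)$ uniformly in $R$.

Pair (15) with $\alpha_1$. By the claim, the terms coming from $N_0$ that are linear in $(h,v)$ vanish, for every $R$. So Step 3 and (14) give
$$\pi c_1(R,\mu)=\mu W(R)+O(\mu^2\log^2\mu).$$
By the choice of $R_0$, for small $\mu>0$ there is an $R$ with $c_1(R,\mu)=0$, and this $R$ can be taken as close to $R_0$ as we wish.

Now pair (15) with $\alpha+v$. Antisymmetry of $N_\mu$ gives $c_0\langle\alpha+v,\alpha\rangle=0$, so $c_0=0$. Hence $\alpha+v$ is a nonzero null vector of $N_\mu$ for the Jordan curve $\gamma_R+ih\gamma_R'$.

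### Step 6: the curve is smooth

We use Angenent's parameter trick [A]. Take $\mathcal T$ at $R_0$. Let $\Pi_1$ be a bounded projection of $\mathcal Y$ onto its range, and let $\Pi_2$ be the $L^2$-orthogonal projection onto its kernel. For $(\Gamma,\varphi,\mu)$ near $(\gamma_{R_0},\alpha,0)$, with $\Gamma$ smooth, the map
$$k\mapsto\big(\Pi_1N_\mu[\Gamma+ik\Gamma']\varphi,\ \Pi_2k\big)$$
is injective with invertible derivative on a fixed ball about $0$ in $\mathcal X$. We may assume that the solution from Step 5 lies in these neighbourhoods.

For small $\theta$, take $\Gamma=\gamma_R(\cdot+\theta)$ and $\varphi=(\alpha+v)(\cdot+\theta)$. Both depend smoothly on $\theta$. By translation invariance, the map sends $h(\cdot+\theta)$ to $(0,\Pi_2h(\cdot+\theta))$. This is smooth in $\theta$, because $\ker\mathcal T$ consists of smooth functions.

By the implicit function theorem and injectivity, $\theta\mapsto h(\cdot+\theta)\in\mathcal X$ is smooth. Hence $h\in C^\infty$. Dilating the curve by the factor $\mu/\mu_*$ and applying (4) and Proposition 5 completes the proof. ∎

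## References

- [A] S. Angenent, *Nonlinear analytic semiflows*, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990).
- [BBHP] J. Behrndt, B. Benhellal, M. Holzmann, K. Pankrashkin, *Essential spectrum of singularly perturbed Dirac operators on bounded domains*, arXiv:2611.17994.
- [BBM] B. Benhellal, V. Bruneau, P. Miranda, *The Landau–Dirac operator with shell interactions: self-adjointness and clustering*, arXiv:2608.20665.
- [BCF] W. Borrelli, P. Carimati, D. Fermi, *On two-dimensional Dirac operators with critical delta-shell interactions*, arXiv:2601.23053.
- [BEHT] J. Behrndt, P. Exner, M. Holzmann, M. Tušek, *On two-dimensional Dirac operators with δ-shell interactions supported on unbounded curves with straight ends*, arXiv:2312.00181.
- [BHOP] J. Behrndt, M. Holzmann, T. Ourmières-Bonafos, K. Pankrashkin, *Two-dimensional Dirac operators with singular interactions supported on closed curves*, J. Funct. Anal. 279 (2020), arXiv:1907.05436.
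- [BHT] J. Behrndt, M. Holzmann, M. Tušek, *Two-dimensional Dirac operators with general δ-shell interactions supported on a straight line*, arXiv:2208.12761.
- [BP] B. Benhellal, K. Pankrashkin, *Curvature contribution to the essential spectrum of Dirac operators with critical shell interactions*, arXiv:2211.10264.
- [BS] M. Sh. Birman, M. Z. Solomyak, *Asymptotic behavior of the spectrum of pseudodifferential operators with anisotropically homogeneous symbols* I, II, Vestnik Leningrad. Univ. (1977, 1979).
- [CLMT] B. Cassano, V. Lotoreichik, A. Mas, M. Tušek, *General δ-shell interactions for the two-dimensional Dirac operator: self-adjointness and approximation*, arXiv:2102.09988.
- [EKS] P. Ebenfelt, D. Khavinson, H. S. Shapiro, *An inverse problem for the double layer potential*, Comput. Methods Funct. Theory 1 (2001).
- [HLV] M. Holzmann, V. Lotoreichik, M. Vogel, *On the discrete spectrum of Dirac operators with Lorentz-scalar δ-shell interactions supported on unbounded curves*, arXiv:2608.30651.
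- [KS] N. Kerzman, E. M. Stein, *The Cauchy kernel, the Szegő kernel, and the Riemann mapping function*, Math. Ann. 236 (1978).
- [M] A. Mas, *Dirac operators, shell interactions and discontinuous gauge functions across the boundary*, arXiv:1512.03573.
- [MR] Y. Miyanishi, G. Rozenblum, *Eigenvalues of the Neumann–Poincaré operator in dimension 3: Weyl's law and geometry*, Algebra i Analiz 31 (2019).
- [Sh] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.
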